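\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\textnormal{(\alph*)},topsep=3pt,itemsep=1pt,parsep=0pt}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\Pc}{\mathrm P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pr}{par}
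\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\HH}{HH}

\title{The Euler form on indecomposable complexes\\ determines the derived representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an algebra of finite global dimension over an algebraically closed field is derived tame if and only if its Euler form is bounded on the indecomposable objects of the bounded derived category. For a connected algebra it suffices that a single non-zero linear form on the Grothendieck group be bounded on these objects. Nothing is assumed about the quiver or the relations, and no classification is used.

\medskip\noindent
\emph{Keywords:} derived tame algebra, Euler form, indecomposable complex, roots, number of parameters, Coxeter polynomial.

\noindent\emph{2020 MSC:} 16G60, 16E35, 16G20, 16E20.
\end{abstract}

\section{Introduction}

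Recognizing the representation type of an algebra from a quadratic form is one of the oldest aims of representation theory. The theorems of Gabriel \cite{Ga} and Kac \cite{Kac1} achieve it for quivers, and the theorem of Br\"ustle, de la Pe\~na and Skowro\'nski \cite{BPS} achieves it for strongly simply connected algebras. For derived categories the natural candidate is the Euler form $q_A$, which is a derived invariant.

By Bekkert and Drozd \cite{BD}, every finite dimensional algebra over an algebraically closed field is derived tame or derived wild. Non-negativity of $q_A$ as a test for derived tameness goes back to de la Pe\~na \cite{dlP}. Br\"ustle \cite{Br} and Geiss \cite{Ge} proved that the test is exact for tree algebras. Derived tameness has also been studied class by class, for instance for algebras with radical square zero \cite{BD2} and recently for monomial algebras \cite{FX}. In general, however, no condition on the form alone can work: a derived finite algebra and a derived wild algebra can have the same Euler form (Example \ref{ex:square}). Other descriptions of tameness involve the action of the Auslander--Reiten translation on isomorphism classes rather than numerical data, see \cite{Ba,CCWX}.

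Our starting point is a theorem of Jim\'enez Gonz\'alez and Mr\'oz \cite[Theorem B]{JM}. Let $\Pc(A)$ be the set of classes of indecomposable perfect complexes in the Grothendieck group, and let $\mathcal R_q(d)$ be the set of $d$-roots of $q=q_A$. They show that for a gentle algebra
\begin{equation}\label{eq:JM}
\Pc(A)\subseteq \mathcal R_q(0)\cup\mathcal R_q(1)\cup\mathcal R_q(2).
\end{equation}
Their proof depends on the classification of the indecomposable complexes by strings and bands. We ask which algebras satisfy an inclusion of this kind. It turns out that such an inclusion is exactly what derived tameness means.

Throughout, $k$ is an algebraically closed field of any characteristic, and $A$ is a non-zero finite dimensional $k$-algebra of finite global dimension. The following is the main result.

\begin{thmA}[Theorem \ref{thm:main}]
The algebra $A$ is derived tame if and only if its Euler form is bounded on $\Pc(A)$. In this case $\Pc(A)\subseteq\mathcal R_q(0)\cup\dots\cup\mathcal R_q(c)$ for some $c$.
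\end{thmA}

Each of the two implications comes from a sharper statement. The first one gives an explicit bound. We write $q_A(-,-)$ for the polarization of $q_A$.

\begin{thmB}[Theorem \ref{thm:tame}]
Let $A$ be derived tame of global dimension $g$. Then $|q_A([S],[X])|\le 4g+10$ for every simple module $S$ and every indecomposable complex $X$. Consequently $\Pc(A)$ lies in finitely many cosets of the radical of $q_A$.
\end{thmB}

Non-negativity of $q_A$ and cyclotomicity of the Coxeter polynomial follow formally. So the qualitative content of the three main theorems of \cite{JM} holds for all derived tame algebras of finite global dimension. The second statement says that on the wild side no linear constraint survives.

\begin{thmC}[Theorem \ref{thm:wild}]
Let $A$ be connected and derived wild. Then every non-zero linear form $K_0(\D^b(A))\to\mathbb R$ is unbounded on $\Pc(A)$.
\end{thmC}

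Theorem C is the harder half. The definition of wildness only provides indecomposables whose classes are multiples of one vector, and that vector may lie in the radical of $q_A$, or be zero. One has to move away from this line without losing indecomposability.

Both proofs rest on one inequality, Proposition \ref{prop:exchange}. Relative to a rigid brick, a complex is described by another complex and a point of a Grassmannian, as in the classical reflection functors. The inequality controls the number of parameters when this point is exchanged for a subspace of another dimension. Counting parameters through the fixed points of unipotent automorphisms is an idea of Kac \cite{Kac1,Kac2}, see also \cite{KR}. For Theorem B we combine it with a divisibility property of ranks over generic matrices, which comes from Amitsur's theorem \cite{Am} and is used similarly in \cite{IQS}. For Theorem C we apply it to complexes with asymptotically the largest number of parameters, and we find a suitable brick by mutating simple-minded collections.

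Two limitations should be stated. We do not settle the case of infinite global dimension, which \eqref{eq:JM} covers for gentle algebras. We also do not determine the best constant $c$ in Theorem A.

\section{Preliminary notions}

We write $\D=\D^b(\operatorname{mod}A)$ and $K_0=K_0(\D)$. The modules $S_1,\dots,S_n$ are the simple ones, and $P_1,\dots,P_n$ are their projective covers. We abbreviate $\dim\Hom$ to $\hom$. The number of indecomposable summands of an object $X$, counted with multiplicity, is $r(X)$.

\subsection{The Euler form and the size of a complex}

Put
\[
\langle X,Y\rangle=\sum_{j\in\Z}(-1)^j\hom(X,Y[j]),\qquad q(x)=\langle x,x\rangle,\qquad q(x,y)=\langle x,y\rangle+\langle y,x\rangle .
\]
The \textbf{radical} of $q=q_A$ is $\rad q=\{x\in K_0: q(x,-)=0\}$. Note that $q(P_v)=\dim\End(P_v)>0$.

Every $X\in\D$ is isomorphic to a unique minimal bounded complex of projective modules. Its term of degree $j$ has $s_j(X)=\sum_v\hom(X,S_v[-j])$ indecomposable summands. The \textbf{size} of $X$ is $s(X)=\sum_js_j(X)$. It is additive on direct sums and invariant under shifts, and $r(X)\le s(X)$. In a triangle, the size of each term is at most the sum of the sizes of the other two. Filtering $X$ by its terms, we find for each $Z\in\D$ a constant $c_Z>0$ such that
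\begin{equation}\label{eq:cZ}
\sum_{j}\bigl(\hom(Z[j],X)+\hom(X,Z[j])\bigr)\le c_Z\,s(X)\qquad\text{for all }X.
\end{equation}

\subsection{The number of parameters}

It is convenient to replace families by their generic points. Fix an algebraically closed field $\Omega\supset k$ of infinite transcendence degree, and let $\D_\Omega$ be the bounded derived category of $A\otimes_k\Omega$. We regard objects of $\D$ as objects of $\D_\Omega$. The two Grothendieck groups are identified, and the notation above, including \eqref{eq:cZ}, applies to $\D_\Omega$.

Let $F$ be an intermediate field of finite transcendence degree over $k$. Let $a$ be an $\Omega$-point of a variety over $F$, or the orbit of such a point under an algebraic group action defined over $F$, or a finite tuple of such things. By elimination of imaginaries for algebraically closed fields \cite{Po}, $a$ has a \textbf{code}. This is a finite tuple in $\Omega$ whose stabilizer in $\Aut(\Omega/F)$ is the stabilizer of $a$. We write $F(a)$ for the field generated by a code, and put
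\[
\pr(a/F)=\operatorname{trdeg}_FF(a),\qquad \pr(a)=\pr(a/k).
\]
The following rules are standard properties of transcendence degree.
\begin{enumerate}[label=\textnormal{(P\arabic*)}]
\item $\pr(a,b/F)=\pr(a/F)+\pr(b/F(a))$, and $\pr(a/F)$ does not increase when $F$ is enlarged.
\item If every element of $\Aut(\Omega/F)$ fixing $a$ also fixes $b$, then $F(b)$ is algebraic over $F(a)$. In particular $\pr(b/F)\le\pr(a/F)$.
\item A point $a$ of an $m$-dimensional constructible set defined over $\overline F$ has $\pr(a/F)\le m$. Equality holds for some points, called \textbf{generic} over $F$.
\item An orbit $a$ is a constructible set defined over $\overline{F(a)}$. Hence it has a point over that field.
\end{enumerate}

The isomorphism class of $X\in\D_\Omega$ is the orbit of the differential of its minimal complex under the automorphism group of the terms. So $\pr(X)$ is defined. We call
\[
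\ex(X)=\pr(X)-r(X)
\]
the \textbf{excess} of $X$.

\begin{lemma}\label{lem:par}
Let $X,Y\in\D_\Omega$.
\begin{enumerate}
\item $\pr(X\oplus Y)\le\pr(X)+\pr(Y)$ and $\ex(X\oplus Y)\le\ex(X)+\ex(Y)$. Objects of $\D$ have $\pr=0$.
\item $\pr(X)\le c_0\,s(X)\max_js_j(X)\le c_0\,s(X)^2$, where $c_0=\dim A$.
\item The classes of the indecomposable objects of $\D_\Omega$ form the set $\Pc(A)$. An indecomposable object of $\D$ remains indecomposable in $\D_\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (a) follows from (P1) and (P2). The differential of $X$ has at most $c_0\sum_js_j(X)s_{j+1}(X)$ coordinates, which gives (b). The indecomposable minimal complexes with given terms form a constructible set defined over $k$. If it is non-empty, it has a $k$-point. Finally, a finite dimensional local $k$-algebra stays local over $\Omega$, because $k$ is algebraically closed.
\end{proof}

\subsection{Derived tame and derived wild algebras}

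We use the definitions of \cite{BD}. The algebra $A$ is \textbf{derived tame} if the following holds for any given projective terms. All but finitely many isomorphism classes of indecomposable minimal complexes with these terms occur in finitely many families, each parametrized by an open subset of the affine line.

Put $\Sigma=k\langle x,y\rangle$. The algebra $A$ is \textbf{derived wild} if there is a bounded complex $M$ of finitely generated projective $A\otimes\Sigma$-modules such that $L\mapsto M\otimes_\Sigma L$ preserves indecomposability and reflects isomorphism of finite dimensional $\Sigma$-modules.

The main theorem of \cite{BD} states that $A$ is either derived tame or derived wild. We need only the following consequences of the definitions. Put
\begin{equation}\label{eq:gamma}
\gamma(A)=\limsup_{s\to\infty}\ \frac{1}{s^2}\max\{\pr(X): X\in\D_\Omega,\ s(X)=s\}\ \le\ c_0 .
\end{equation}

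\begin{lemma}\label{lem:tw}
\begin{enumerate}
\item If $A$ is derived tame, then $\ex(X)\le0$ for all $X\in\D_\Omega$.
\item If $A$ is derived wild, then $\gamma(A)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed terms, the covering property in the definition of tameness is an inclusion of constructible sets defined over $k$. So it holds over $\Omega$. Thus every indecomposable object of $\D_\Omega$ is defined over $k(\xi)$ for some $\xi\in\Omega$, and has $\pr\le1$. Now (a) follows from Lemma \ref{lem:par}(a).

In the same way, $M\otimes_\Sigma-$ reflects isomorphism of $N$-dimensional modules over $\Omega$. Let $L$ be given by a generic pair of $N\times N$ matrices. Its isomorphism class has $\pr\ge2N^2-N^2$. By (P2), $\pr(M\otimes_\Sigma L)\ge N^2$. On the other hand $s(M\otimes_\Sigma L)\le s_0N$ for a constant $s_0$, and this size tends to infinity by Lemma \ref{lem:par}(b). Hence $\gamma(A)\ge s_0^{-2}$.
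\end{proof}

\subsection{Simple-minded collections}\label{sub:smc}

An object $E\in\D$ is a \textbf{rigid brick} if $\End(E)=k$ and $\Hom(E,E[1])=0$. A \textbf{simple-minded collection} is a set $\{L_i\}$ of objects generating $\D$ such that $\hom(L_i,L_j)=\delta_{ij}$ and $\Hom(L_i,L_j[m])=0$ for $m<0$. The simple modules form one. We use two results of Koenig and Yang \cite[Sections 5--7]{KY}.

First, $\{L_i\}$ is the set of simple objects in the heart of a bounded $t$-structure. This heart is equivalent to $\operatorname{mod}\End(T)$ for a basic silting object $T$ with $n$ summands.

Second, mutations of simple-minded collections are simple-minded collections. At a rigid member $L$, the \textbf{left mutation} replaces $L$ by $L[1]$, and each other member $L'$ by the middle term of a triangle
\[
L^a\to L''\to L'\to L^a[1],\qquad a=\hom(L',L[1]).
\]
The \textbf{right mutation} replaces $L$ by $L[-1]$, and $L'$ by the middle term of a triangle $L'\to L''\to L^a\to L'[1]$ with $a=\hom(L,L'[1])$.

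The next lemma is Lenzing's argument \cite{Le} for the absence of loops, in derived form.

\begin{lemma}\label{lem:noloop}
Every member of a simple-minded collection in $\D$ is a rigid brick.
\end{lemma}

\begin{proof}
Let $T$ be as above, let $\Gamma=\End(T)$, and let $B$ be the dg endomorphism algebra of $T$. Then $B$ is derived Morita equivalent to $A$, so $\HH_0(B)\cong\HH_0(A)$ by \cite{Ke}. Since $A$ has finite global dimension, $\HH_0(A)\cong k^n$ by \cite{Le,Ke}. Since $B$ has no cohomology in positive degrees, $\HH_0(B)=\Gamma/[\Gamma,\Gamma]$.

If $\Hom(L_i,L_i[1])\ne0$, then the quiver of $\Gamma$ has a loop. So $\Gamma$ maps onto the commutative algebra $k^{n-1}\times k[x]/(x^2)$ of dimension $n+1$. This is a contradiction.
\end{proof}

\section{Rigid bricks and Grassmannians}

A finite family $(E_a)$ of objects of $\D$ is a \textbf{rigid system} if $\hom(E_a,E_b)=\delta_{ab}$ and $\Hom(E_a,E_b[1])=0$ for all $a,b$. We fix one throughout this section.

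\subsection{Complexes as subspaces}

\begin{definition}
An object of $\D_\Omega$ is \textbf{reduced} if it has no direct summand isomorphic to some $E_a$ or $E_a[-1]$. A \textbf{base} is a reduced object $Y$ with $\Hom(Y,E_a)=0$ for all $a$. A \textbf{pair} $(Y,V)$ consists of a base $Y$ and subspaces
\[
V_a\subseteq H_a(Y):=\Hom(E_a[-1],Y).
\]
\end{definition}

Isomorphisms and direct sums of pairs are defined in the obvious way. For a pair $(Y,V)$ put $E_V=\bigoplus_aE_a\otimes V_a$. Define $Y_V$ by the triangle
\begin{equation}\label{eq:tri}
E_V[-1]\xrightarrow{\ \varphi\ }Y\longrightarrow Y_V\xrightarrow{\ \pi\ }E_V,
\end{equation}
where $\varphi$ is the evaluation. Thus $[Y_V]=[Y]+\sum_a\dim V_a\,[E_a]$.

\begin{lemma}\label{lem:pairs}
The assignment $(Y,V)\mapsto Y_V$ is a bijection from the isomorphism classes of pairs to the isomorphism classes of reduced objects. It preserves direct sums, and
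\[
\hom(Y_V,E_a)=\dim V_a,\qquad \hom(E_a[-1],Y_V)=\dim H_a(Y)-\dim V_a .
\]
\end{lemma}

\begin{proof}
Let $(Y,V)$ be a pair. Every composite $E_b[-1]\to Y\to E_a[-1]$ vanishes, since $Y$ is reduced. Together with $\Hom(Y,E_a)=0$, this shows that $\pi$ induces a bijection $\Hom(E_V,E_a)\to\Hom(Y_V,E_a)$. So $\pi$ is the universal map $Y_V\to\bigoplus_aE_a\otimes\Hom(Y_V,E_a)^*$. Applying $\Hom(E_a[-1],-)$ to \eqref{eq:tri} gives an exact sequence
\[
0\to V_a\to H_a(Y)\to\Hom(E_a[-1],Y_V)\to0 .
\]
Both formulae follow.

The injectivity of $V_a\to H_a(Y)$ implies that $\pi$ kills every map $E_a\to Y_V$. Since $\pi$ is universal, $E_a$ is not a summand of $Y_V$. A split monomorphism $E_a[-1]\to Y_V$ is killed by $\pi$, so it would lift to a split monomorphism into $Y$. Hence $Y_V$ is reduced.

Conversely, let $X$ be reduced. Complete its universal map $\pi:X\to E'$ to a triangle $E'[-1]\xrightarrow{\varphi}Y\to X\to E'$. The map $\Hom(E',E_a)\to\Hom(X,E_a)$ is bijective. Its surjectivity and $\Hom(E'[-1],E_a)=0$ give $\Hom(Y,E_a)=0$. Its injectivity shows that every map $Y\to E_a[-1]$ factors through $X$, so $Y$ has no summand $E_a[-1]$. Thus $Y$ is a base.

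As $X$ has no summand $E_a$, the map $\pi$ kills $\Hom(E_a,X)$. So $\varphi$ embeds $\Hom(E_a[-1],E'[-1])$ into $H_a(Y)$. Calling the image $V_a$, we get $X\cong Y_V$.

An isomorphism of reduced objects induces an isomorphism of their universal maps, hence of the triangles, hence of the pairs. The converse and the additivity are clear.
\end{proof}

The algebra $\Lambda=\End(Y)$ acts on each $H_a(Y)$. Let $\Lambda_V$ be the subalgebra preserving all $V_a$. By Lemma \ref{lem:pairs}, decompositions of $Y_V$ correspond to decompositions of the pair. So $\Lambda_V/\rad\Lambda_V\cong\prod_iM_{m_i}(\Omega)$ with $\sum_im_i=r(Y_V)$. The nilpotent $m\times m$ matrices form a variety of codimension $m$. Therefore
\begin{equation}\label{eq:nilcone}
\text{the nilpotent elements of $\Lambda_V$ form a closed subset of codimension $r(Y_V)$.}
\end{equation}

\subsection{The exchange inequality}

The \textbf{type} of a nilpotent operator $z$ is the partition $\lambda$ with $\lambda_i=\dim\ker z^i-\dim\ker z^{i-1}$. For partitions we write $\nu\subseteq\lambda$ if $\nu_i\le\lambda_i$ for all $i$. In this case we put
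\[
D_\lambda(\nu)=\sum_i\nu_i(\lambda_i-\nu_i).
\]
The following lemma is classical.

\begin{lemma}\label{lem:birk}
Let $z$ have type $\lambda$. An invariant subspace of type $\nu$ exists if and only if $\nu\subseteq\lambda$. Such subspaces then form a constructible set of dimension $D_\lambda(\nu)$.
\end{lemma}

\begin{proof}
Let $M_\nu$ and $M_\lambda$ be the nilpotent $\Omega[z]$-modules of these types. An embedding $M_\nu\to M_\lambda$ exists exactly when $\nu\subseteq\lambda$. The embeddings form an open subset of $\Hom(M_\nu,M_\lambda)$, which has dimension $\sum\nu_i\lambda_i$. Their images correspond to the orbits of $\Aut(M_\nu)$. This group acts freely and has dimension $\sum\nu_i^2$.
\end{proof}

\begin{proposition}\label{prop:exchange}
Let $(Y,V)$ be a pair. Let $\mathfrak n\subseteq\Lambda_V$ be an irreducible closed subset of codimension $c$ consisting of nilpotent elements. Let $\lambda^a$ and $\nu^a$ be the types of a general element of $\mathfrak n$ on $H_a(Y)$ and on $V_a$. Then for any partitions $\mu^a\subseteq\lambda^a$ there is a pair $(Y,V')$ with $\dim V'_a=|\mu^a|$ and
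\[
\ex(Y_{V'})\ \ge\ \pr(Y_V)-c+\sum_a\bigl(D_{\lambda^a}(\mu^a)-D_{\lambda^a}(\nu^a)\bigr).
\]
\end{proposition}

\begin{proof}
Let $F$ be the algebraic closure of the field generated over $k$ by a code of the isomorphism class of $Y$. By (P4) we may assume that $Y$ is defined over $F$. Then $\Lambda$, the group $G=\Lambda^\times$ and the spaces $H_a(Y)$ are defined over $F$.

Let $(Y,U)$ be any pair with base $Y$. By Lemma \ref{lem:pairs}, the class of $Y_U$ determines the class of $Y$. Moreover, an element of $\Aut(\Omega/F)$ fixes the class of $Y_U$ exactly when it fixes the orbit $GU$. So (P1) and (P2) give
\begin{equation}\label{eq:fib}
\pr(Y_U)=\pr(Y)+\pr(GU/F).
\end{equation}
The stabilizer of $U$ is $\Lambda_U^\times$, so $\dim GU=\dim\Lambda-\dim\Lambda_U$.

Choose an algebraically closed field $F_1\supseteq F$ of finite transcendence degree over which $V$ and $\mathfrak n$ are defined. Let $(u,z_0)$ be a generic point of $G\times\mathfrak n$ over $F_1$. Put $U=uV$ and $z=uz_0u^{-1}$. The point $U$ is generic in $GV$ over $F_1$, and $F_1$ contains a code of $GV$. Hence
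\[
\pr(U/F)\ge\pr(GV/F)+\dim\Lambda-\dim\Lambda_V .
\]
Also $\pr(z/F(U))\ge\pr(z/F_1(u))=\dim\mathfrak n$. Adding the two inequalities, we get
\begin{equation}\label{eq:low}
\pr(U,z/F)\ge\pr(GV/F)+\dim\Lambda-c .
\end{equation}

The operator $z$ has type $\lambda^a$ on $H_a(Y)$ and type $\nu^a$ on $U_a$. By Lemma \ref{lem:birk}, $\pr(U/F(z))\le\sum_aD_{\lambda^a}(\nu^a)$. Let $V'$ be generic over $F(z)$ among the tuples of $z$-invariant subspaces of types $\mu^a$. Then $\pr(V'/F(z))=\sum_aD_{\lambda^a}(\mu^a)$, and so
\begin{equation}\label{eq:mid}
\pr(V',z/F)\ge\pr(U,z/F)+\sum_a\bigl(D_{\lambda^a}(\mu^a)-D_{\lambda^a}(\nu^a)\bigr).
\end{equation}

Finally, $V'$ lies in the orbit $GV'$, and $z$ is a nilpotent element of $\Lambda_{V'}$. By (P3) and \eqref{eq:nilcone},
\begin{equation}\label{eq:up}
\pr(V',z/F)\le\pr(GV'/F)+(\dim\Lambda-\dim\Lambda_{V'})+(\dim\Lambda_{V'}-r(Y_{V'})).
\end{equation}
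Combine \eqref{eq:low}, \eqref{eq:mid} and \eqref{eq:up}, add $\pr(Y)$ to both sides, and use \eqref{eq:fib}.
\end{proof}

We apply the proposition in two ways. The first one gains parameters by moving towards the middle Grassmannian.

\begin{corollary}\label{cor:gain}
Let $X\in\D$ be indecomposable and reduced. Then some $X'\in\D_\Omega$ satisfies
\[
\ex(X')\ \ge\ \sum_a\bigl|\hom(X,E_a)-\hom(E_a[-1],X)\bigr|-4 .
\]
\end{corollary}

\begin{proof}
Write $X=Y_V$. The construction in Lemma \ref{lem:pairs} shows that the pair is defined over $k$. The algebra $\Lambda_V$ is local. Let $\mathfrak r$ be its radical.

The object $X\oplus X$ corresponds to the pair $(Y^2,V^2)$, whose algebra is $M_2(\Lambda_V)$. We take $\mathfrak n=M_2(\mathfrak r)$, which has codimension $4$. A generic element of $\mathfrak n$ is $z=\sum_b\rho_b\otimes Z_b$. Here $(\rho_b)$ is a basis of $\mathfrak r$ defined over $k$, and the $Z_b$ are $2\times2$ matrices with algebraically independent entries.

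By Amitsur's theorem on generic matrices \cite{Am}, the $Z_b$ lie in a division $k$-subalgebra $\Delta\subset M_2(\Omega)$. Each power of $z$ acts on $H_a(Y)\otimes\Omega^2$ and on $V_a\otimes\Omega^2$ by a block matrix with entries in $\Delta$. Gaussian elimination over $\Delta$ shows that such a matrix has even rank. Hence all parts of $\lambda^a$ and $\nu^a$ are even.

Take $\mu^a=\lambda^a/2$. The numbers $\mu^a_i-\nu^a_i$ are integers, so
\[
D_{\lambda^a}(\mu^a)-D_{\lambda^a}(\nu^a)=\sum_i(\mu^a_i-\nu^a_i)^2\ \ge\ \bigl|\,|\mu^a|-|\nu^a|\,\bigr|=\bigl|\dim H_a(Y)-2\dim V_a\bigr| .
\]
By Lemma \ref{lem:pairs}, the right-hand side is the $a$-th summand in the statement. Now apply Proposition \ref{prop:exchange}.
\end{proof}

The second application shows that one can move away from the middle at a cost which does not depend on $Y$.

\begin{corollary}\label{cor:cheap}
Suppose that the rigid system consists of one object $E$. Let $t\ge1$, and let $(Y,V)$ be a pair with $\dim H(Y)\ge2t$. Then there are pairs $(Y,V^+)$ and $(Y,V^-)$ with
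\[
[Y_{V^+}]-[Y_{V^-}]=t[E]\qquad\text{and}\qquad\ex(Y_{V^\pm})\ge\ex(Y_V)-t^2 .
\]
\end{corollary}

\begin{proof}
Let $\mathfrak n$ be a component of maximal dimension of the set of nilpotent elements of $\Lambda_V$. By \eqref{eq:nilcone}, $\pr(Y_V)-c=\ex(Y_V)$.

The partition $\mu^+_i=\lceil\lambda_i/2\rceil$ maximizes $D_\lambda$, and $|\mu^+|\ge t$. Remove $t$ boxes from it to obtain a partition $\mu^-_i=\mu^+_i-w_i$, with $w_i\ge0$ and $\sum w_i=t$. Then
\[
D_\lambda(\mu^-)-D_\lambda(\mu^+)=\sum_i\bigl(w_i(2\mu_i^+-\lambda_i)-w_i^2\bigr)\ge-t^2 .
\]
Apply Proposition \ref{prop:exchange} to $\mu^+$ and to $\mu^-$.
\end{proof}

\section{Derived tame algebras}

This section proves the following more complete form of Theorem B. Recall that the Coxeter transformation $\Phi$ of $K_0$ is defined by $\langle x,y\rangle=-\langle y,\Phi x\rangle$.

\begin{theorem}\label{thm:tame}
Let $A$ be derived tame of global dimension $g$.
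\begin{enumerate}
\item $|q([S],x)|\le4g+10$ for every simple module $S$ and every $x\in\Pc(A)$.
\item The set $\Pc(A)$ lies in finitely many cosets of $\rad q$, and $q$ is bounded on it.
\item The form $q$ is non-negative.
\item $(\Phi-1)(\Phi^m-1)=0$ for some $m\ge1$. In particular, the Coxeter polynomial is a product of cyclotomic polynomials.
\end{enumerate}
\end{theorem}

We claim no novelty for (c), compare \cite{dlP}, nor for its consequence (d). They are included because they follow quickly from (b).

\subsection{A lower bound forces non-negativity}

The following argument imitates the canonical decomposition of \cite{Kac2}. It does not assume tameness.

\begin{lemma}\label{lem:nonneg}
If $q$ is bounded below on $\Pc(A)$, then $q$ is non-negative.
\end{lemma}

\begin{proof}
Suppose $q\ge-c$ on $\Pc(A)$, with $c\ge0$. For $x=\sum x_v[P_v]$ put $|x|=\sum|x_v|$. Write $T(X,Y)=\sum_j\hom(X,Y[j])$. There are objects $Y\in\D$ with $[Y]=x$ and $s(Y)\le|x|$. Choose one with $T(Y,Y)$ minimal, and decompose it into indecomposables $Y_1,\dots,Y_r$.

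We claim that $\Hom(Y_i,Y_{i'}[j])=0$ for $i\ne i'$ and $j$ odd. Suppose this fails for $Y_1$ and $Y_2$. An even shift of $Y_2$ changes none of $[Y]$, $s(Y)$, $T(Y,Y)$, so we may assume $j=1$. Take a non-split triangle $Y_2\to M\to Y_1\to Y_2[1]$, and put $Y'=M\oplus Y_3\oplus\dots\oplus Y_r$. Then $[Y']=x$ and $s(Y')\le s(Y)$. For all $Z$ we have $T(Y',Z)\le T(Y,Z)$ and $T(Z,Y')\le T(Z,Y)$. The last inequality is strict for $Z=Y_1$. So $T(Y',Y')\le T(Y,Y')<T(Y,Y)$, a contradiction.

By the claim, $q(x)\ge\sum_iq(Y_i)\ge-cr\ge-c|x|$. Apply this to $Nx$, divide by $N^2$, and let $N\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tame}}

(a) Let $X\in\D$ be indecomposable. Put $\delta_j=\hom(X,S[j])-\hom(S[j-1],X)$. Only finitely many $\delta_j$ are non-zero, and
\[
\sum_j(-1)^j\delta_j=\langle X,S\rangle+\langle S,X\rangle=q([S],[X]).
\]
The module $S$ is a rigid brick by Lemma \ref{lem:noloop}. There are at most two indices $j$ with $X\cong S[j]$ or $X\cong S[j-1]$. Each of them has $|\delta_j|=1$.

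Divide the remaining indices with $\delta_j\ne0$ into residue classes modulo $g+2$. We have $\Hom(S,S[i])=0$ unless $0\le i\le g$. So the objects $S[j]$, for $j$ in one class, form a rigid system, and $X$ is reduced with respect to it. Corollary \ref{cor:gain} and Lemma \ref{lem:tw}(a) show that $\sum|\delta_j|\le4$ over each class. Hence $\sum_j|\delta_j|\le4(g+2)+2$.

(b) The map $K_0\to\Z^n$, $x\mapsto(q([S_v],x))_v$, has kernel $\rad q$. By (a), it sends $\Pc(A)$ to a finite set. The form $q$ is constant on cosets of $\rad q$.

(c) This follows from (b) and Lemma \ref{lem:nonneg}.

(d) The form $\langle-,-\rangle$ is unimodular, and $q(x,y)=\langle y,x-\Phi x\rangle$. So $\rad q=\ker(\Phi-1)$. The transformation $\Phi$ preserves $q$, which by (c) is positive definite on the lattice $K_0/\rad q$. Hence some power $\Phi^m$ is the identity on this lattice. \qed

\section{Derived wild algebras}

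We now turn to Theorem C.

\begin{theorem}\label{thm:wild}
Let $A$ be connected and derived wild. If a linear form $\ell:K_0\to\mathbb R$ is bounded on $\Pc(A)$, then $\ell=0$.
\end{theorem}

Throughout this section, $A$ is connected and derived wild, and $\ell$ is a linear form bounded on $\Pc(A)$.

\subsection{Extremal complexes}

By Lemma \ref{lem:tw}(b), $\gamma=\gamma(A)$ is positive. Fix a sequence $X_N\in\D_\Omega$ with
\begin{equation}\label{eq:extremal}
\sigma_N:=s(X_N)\to\infty,\qquad \pr(X_N)=(\gamma+o(1))\,\sigma_N^2 .
\end{equation}
Let $\N\subseteq\D$ be the full subcategory of those $Z$ for which
\[
\max_j\bigl(\hom(Z[j],X_N)+\hom(X_N,Z[j])\bigr)=o(\sigma_N)\qquad(N\to\infty).
\]

\begin{lemma}\label{lem:N}
The subcategory $\N$ is thick, and $\N\ne\D$.
\end{lemma}

\begin{proof}
Thickness follows from the long exact sequences. If all simple modules were in $\N$, we would have $\max_js_j(X_N)=o(\sigma_N)$. Lemma \ref{lem:par}(b) would then give $\pr(X_N)=o(\sigma_N^2)$, contradicting \eqref{eq:extremal}.
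\end{proof}

The plan is to show that $\ell$ vanishes on every rigid brick outside $\N$, and then that this forces $\ell=0$.

\subsection{Rigid bricks which meet the extremal complexes}

Let $E$ be a rigid brick with $\ell(E)\ne0$, viewed as a rigid system. Choose an integer $t\ge1$ with $t\,|\ell(E)|>2\sup_{\Pc(A)}|\ell|$. By Lemma \ref{lem:par}(c),
\begin{equation}\label{eq:nostring}
\text{no two indecomposable objects of $\D_\Omega$ have classes differing by $t[E]$.}
\end{equation}
For $X\in\D_\Omega$ put
\[
h(X)=\hom(X,E)+\hom(E[-1],X).
\]
This function is additive, and $h(X)\le c_Es(X)$ by \eqref{eq:cZ}. For every pair $(Y,V)$, Lemma \ref{lem:pairs} gives
\begin{equation}\label{eq:h}
h(Y_V)=h(Y)=\dim H(Y).
\end{equation}

\begin{lemma}\label{lem:split}
Every base $Y$ has a decomposition $Y=Y_1\oplus\dots\oplus Y_m$ into non-zero objects such that $h(Y_i)<2t$ for all $i$, and
\[
\ex(Y_V)\le\sum_i\pr(Y_i)+2t^2m\qquad\text{for all }V\subseteq H(Y).
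\]
\end{lemma}

\begin{proof}
Put $f(Y)=\max_V\ex(Y_V)$. Direct summands of bases are bases.

Suppose $h(Y)\ge2t$. Apply Corollary \ref{cor:cheap} to a subspace $V$ attaining the maximum. By \eqref{eq:nostring}, one of the two objects $Y_{V^\pm}$ is decomposable. By Lemma \ref{lem:pairs}, its pair is a sum of two pairs with non-zero bases $Y'$ and $Y''$. As the excess is subadditive,
\[
Y\cong Y'\oplus Y'',\qquad f(Y)\le f(Y')+f(Y'')+t^2 .
\]
Repeating this step, we reach a decomposition with all $h(Y_i)<2t$ and $f(Y)\le\sum_if(Y_i)+t^2m$.

A Grassmannian of $H(Y_i)$ has dimension less than $t^2$. So \eqref{eq:fib} gives $f(Y_i)\le\pr(Y_i)+t^2$.
\end{proof}

The lemma moves nearly all parameters of an object into pieces which hardly meet $E$. If the object itself meets $E$ substantially, then the large pieces are together substantially smaller than the object. For extremal complexes this cannot happen.

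\begin{proposition}\label{prop:key}
Every rigid brick $E$ with $\ell(E)\ne0$ belongs to $\N$.
\end{proposition}

\begin{proof}
Suppose $E\notin\N$. After passing to a subsequence and shifting each $X_N$, we may assume that
\[
h(X_N)\ge\eta\,\sigma_N
\]
for some $\eta>0$. Note that $\theta:=\eta/c_E$ satisfies $0<\theta\le1$. By Lemma \ref{lem:pairs} we can write
\[
X_N\cong Y_V\oplus Q,
\]
where $Q$ is a sum of copies of $E$ and $E[-1]$. Here and below, the dependence on $N$ is suppressed.

Since $\dim V\le c_E\sigma_N$, the triangle \eqref{eq:tri} gives $s(Y)\le C\sigma_N$, where $C=1+c_Es(E)$. Take the decomposition $Y=Y_1\oplus\dots\oplus Y_m$ of Lemma \ref{lem:split}. We have $m\le C\sigma_N$, $r(Y_V)\le\sigma_N$ and $\pr(Q)=0$. Therefore
\begin{equation}\label{eq:sum}
\pr(X_N)\le\pr(Y_V)\le\sum_i\pr(Y_i)+O(\sigma_N).
\end{equation}

Fix $\varepsilon>0$. Call $Y_i$ \emph{large} if $s(Y_i)\ge\varepsilon\sigma_N$, and \emph{small} otherwise. Let $Y'$ be the sum of the large summands, and $Y''$ the sum of the small ones. In what follows, the terms $O(1)$ and $o(1)$ may depend on $\varepsilon$.

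By Lemma \ref{lem:par}(b),
\begin{equation}\label{eq:small}
\sum_{Y_i\text{ small}}\pr(Y_i)\le c_0\,\varepsilon\sigma_N\,s(Y)\le c_0C\varepsilon\,\sigma_N^2 .
\end{equation}

There are at most $C/\varepsilon$ large summands, so $h(Y')\le2tC/\varepsilon=O(1)$. Hence $W=V\cap H(Y'')$ has codimension $O(1)$ in $V$. The pair $(Y,W)$ is the direct sum of $(Y',0)$ and $(Y'',W)$. The octahedral axiom gives a triangle
\[
Y'\oplus Y''_W\longrightarrow Y_V\longrightarrow E\otimes(V/W)\longrightarrow (Y'\oplus Y''_W)[1].
\]
With $Z=Y''_W\oplus Q$, it follows that
\[
s(Y')+s(Z)\le \sigma_N+O(1).
\]
By \eqref{eq:h}, $h(Z)=h(X_N)-h(Y')\ge\eta\sigma_N-O(1)$. So $s(Z)\ge\theta\sigma_N-O(1)$, and
\[
s(Y')\le(1-\theta)\sigma_N+O(1).
\]
The sizes of the large summands tend to infinity with $N$. So the definition \eqref{eq:gamma} of $\gamma$ yields
\begin{equation}\label{eq:large}
\sum_{Y_i\text{ large}}\pr(Y_i)\le(\gamma+o(1))\sum_{Y_i\text{ large}}s(Y_i)^2\le\bigl(\gamma(1-\theta)^2+o(1)\bigr)\sigma_N^2 .
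\end{equation}

Insert \eqref{eq:small} and \eqref{eq:large} into \eqref{eq:sum}, divide by $\sigma_N^2$, and let $N\to\infty$. We obtain
\[
\gamma\le\gamma(1-\theta)^2+c_0C\varepsilon .
\]
The constants $\gamma$, $\theta$, $c_0$ and $C$ are positive and independent of $\varepsilon$, and $\theta\le1$. For small $\varepsilon$ this is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wild}}

Suppose $\ell\ne0$. Call two objects \emph{adjacent} if there is a non-zero map from one of them to a shift of the other.

Consider any simple-minded collection. It generates $\D$. So it has a member on which $\ell$ is non-zero, and by Lemma \ref{lem:N} it has a member outside $\N$. Its adjacency graph is connected, because otherwise $\D$, and hence $A$, would be a non-trivial product. Thus the collection contains a path $L_0,\dots,L_p$ of adjacent members with
\[
\ell(L_0)\ne0,\qquad L_p\notin\N .
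\]
Choose the collection and the path so that $p$ is as small as possible. By Lemma \ref{lem:noloop} and Proposition \ref{prop:key}, $p\ge1$ and $\ell(L_p)=0$. By minimality, $L_{p-1}\in\N$, and none of $L_0,\dots,L_{p-2}$ is adjacent to $L_p$.

Suppose that $\Hom(L_{p-1},L_p[m])\ne0$ for some $m$, and take the least such $m$. Then $m\ge1$. Perform left mutations successively at $L_p,L_p[1],\dots,L_p[m-1]$. None of them changes $L_0,\dots,L_{p-2}$, and the first $m-1$ do not change $L_{p-1}$. The last one replaces $L_{p-1}$ by an object $L'$ in a triangle
\[
L_p[m-1]^a\to L'\to L_{p-1}\to L_p[m]^a,\qquad a>0 .
\]
Since $\N$ is thick, contains $L_{p-1}$ and does not contain $L_p$, we have $L'\notin\N$. Also $\ell(L')=\ell(L_{p-1})$.

If $p=1$, then $L'$ alone is a path of length $0$ of the required kind. If $p\ge2$, then $L_{p-2}$ is adjacent to $L_{p-1}$ but not to $L_p$. So it is adjacent to $L'$, and $L_0,\dots,L_{p-2},L'$ is a path of length $p-1$ of the required kind. Both cases contradict the choice of $p$.

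In the remaining case $\Hom(L_p,L_{p-1}[m])\ne0$ for some $m$. The same argument applies with right mutations at $L_p,L_p[-1],\dots,L_p[1-m]$. \qed

\section{The criterion}

\subsection{Main result}

We can now state and prove Theorem A in full.

\begin{theorem}\label{thm:main}
Let $A$ be a non-zero finite dimensional algebra of finite global dimension over an algebraically closed field. The following conditions are equivalent.
\begin{enumerate}
\item $A$ is derived tame.
\item $\Pc(A)$ lies in finitely many cosets of $\rad q$.
\item $q$ is bounded on $\Pc(A)$.
\item $\Pc(A)\subseteq\mathcal R_q(0)\cup\dots\cup\mathcal R_q(c)$ for some $c\ge0$.
\end{enumerate}
If $A$ is connected, they are also equivalent to the following one.
\begin{enumerate}[resume]
\item Some non-zero linear form $K_0\to\mathbb R$ is bounded on $\Pc(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each of (a)--(d) holds for $A$ exactly when it holds for all blocks of $A$. So we may assume that $A$ is connected.

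Theorem \ref{thm:tame} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. If (c) holds, then $q$ is non-negative by Lemma \ref{lem:nonneg}, which gives (d).

Assume (d). Again $q$ is non-negative, so the Cauchy--Schwarz inequality gives
\[
q([P_1],x)^2\le4\,q(P_1)\,q(x)\le4c\,q(P_1)\qquad\text{for }x\in\Pc(A).
\]
The linear form $q([P_1],-)$ takes the value $2\dim\End(P_1)\ne0$ at $[P_1]$. This proves (e).

If (e) holds, then $A$ is not derived wild by Theorem \ref{thm:wild}. So it is derived tame by \cite{BD}.
\end{proof}

\subsection{Applications}

The derived representation type can be read off at any single vertex.

\begin{corollary}
Let $A$ be connected, and let $P$ be any indecomposable projective module. Then $A$ is derived tame if and only if the integers
\[
\sum_j(-1)^j\bigl(\hom(P,X[j])+\hom(X,P[j])\bigr)
\]
are bounded as $X$ runs through the indecomposable complexes. If $A$ is derived wild, then for every simple module $S$ the integers $\sum_j(-1)^j[H^j(X):S]$ are unbounded as well.
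\end{corollary}

\begin{proof}
The first expression is the non-zero linear form $q([P],-)$. It is bounded in the tame case by Theorem \ref{thm:main}(b). The second expression is also a non-zero linear form. Theorem \ref{thm:wild} applies to both.
\end{proof}

For a gentle algebra with positive Euler form, $\Pc(A)\setminus\{0\}$ is a finite root system \cite{JM}. In finite global dimension, the finiteness alone characterizes derived tameness.

\begin{corollary}
If $\Pc(A)$ is finite, then $A$ is derived tame. If $q$ is positive definite, the converse holds.
\end{corollary}

\begin{proof}
Use Theorem \ref{thm:main}(b). In the second statement $\rad q=0$.
\end{proof}

Both bounds in Theorem \ref{thm:main}(c) are needed. For a wild acyclic quiver one has $q\le1$ on $\Pc(A)$ by Kac's theorem \cite{Kac1}. The next example shows that a lower bound is not enough either, and that the form by itself cannot decide the type.

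\begin{example}\label{ex:square}
Let $A$ be the algebra with radical square zero whose quiver has the arrows
\[
1\to2\to4,\qquad1\to3\to4,\qquad1\to4 .
\]
With the convention that $\Ext^j(S_v,S_w)$ has the paths of length $j$ from $v$ to $w$ as a basis, we get $\langle S_1,S_4\rangle=-1+2=1$. So $A$ has the same bilinear form as the commutative square. The latter algebra is derived equivalent to a quiver of type $\mathbb D_4$. In particular it is derived finite, and $q$ is positive definite.

Since $\dim\Ext^2(S_1,S_4)=2$, an indecomposable Kronecker module of dimension $(m,m+1)$ defines a map $S_1^m[-2]\to S_4^{m+1}$. Let $C_m$ be its cone. There are no non-zero maps from $S_4$ to shifts of $S_1$. So every idempotent endomorphism of $C_m$ induces one of the Kronecker module, and $C_m$ is indecomposable. Now
\[
[C_m]=(m+1)[S_4]-m[S_1],\qquad q(C_m)=m^2+m+1 .
\]
By Theorem \ref{thm:main}, $A$ is derived wild, in agreement with \cite{BD2}. A one-sided bound or a property of the form does not detect this, but a single sequence of indecomposable complexes does.
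\end{example}

\end{document}
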